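\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{theorem}[corollary]{Theorem}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\dist}{{\rm dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Bounds on the multi-point Green's function for SLE curves,
up to a constant per point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For chordal $SLE_\kappa$ with $0<\kappa<8$, we determine the $n$-point
Green's function up to a factor $C^n$, where $C$ depends only on $\kappa$.
The bounds hold for every configuration of points, and the exponential
order of the constants cannot be improved.
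\end{abstract}

\section{Introduction}

The $n$-point Green's function of the Schramm-Loewner evolution
($SLE_\kappa$) is the renormalized probability that the curve visits $n$
given points. Lawler and Rezaei \cite{LR2} found its size up to constants
for $n=2$. Rezaei and Zhan \cite{RZ1,RZ2} did so for each fixed $n$, with
constants that depend on $n$ in an unspecified way. Questions about high
moments, or about visits to a large set, require control of that dependence.
In this paper we prove upper and lower bounds that lose only a constant
factor for each point.

We first recall the definitions; see \cite{Law1} for background. Fix
$0<\kappa<8$ and put
\[ a=\frac2\kappa,\qquad d=1+\frac\kappa8,\qquad h=2-d,\qquad
   \alpha=4a-1,\qquad \beta=\alpha-h>0 . \]
Let $U_t$ be a standard Brownian motion and solve
\[ \dot g_t(z)=\frac{a}{g_t(z)-U_t},\qquad g_0(z)=z, \]
for $z\in\overline\Half\setminus\{0\}$, up to the swallowing time $T_z$.
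By \cite{RS} there is a curve $\gamma$ such that
$H_t=\{z\in\Half:T_z>t\}$ is the unbounded component of
$\Half\setminus\gamma[0,t]$. This is chordal $SLE_\kappa$, and its
dimension is $d$ \cite{Bf}. We write
\[ Z_t(z)=g_t(z)-U_t,\qquad f_t=Z_t^{-1},\qquad
   \Delta_t(z)=\dist(z,\gamma[0,t]),\qquad \Delta(z)=\Delta_\infty(z). \]
For distinct $z_1,\dots,z_n\in\Half$ the Green's function is defined by
\begin{equation}\label{def}
 \hat c^{\,n}\,G(z_1,\dots,z_n)=\lim_{r_1,\dots,r_n\downarrow0}
 (r_1\cdots r_n)^{d-2}\,\Prob\{\Delta(z_k)\le r_k,\ 1\le k\le n\}.
\end{equation}
The limit exists for $n\le2$ by \cite{LR1}, which builds on
\cite{Law2,LW}, and for all $n$ by \cite[Theorem 1.1]{RZ2}. The constant
$\hat c=\hat c(\kappa)$ is fixed by the one-point formula
\[ G(z)=(\Im z)^{d-2}\,S(z)^{\alpha},\qquad S(z)=\sin\arg z . \]
Given the points, set $z_0=0$ and
\[ y_k=\Im z_k,\qquad l_k=\min_{0\le j<k}|z_k-z_j|,\qquad
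   q_k=\frac{l_k}{|z_k|}\le 1 . \]

\begin{theorem}\label{main}
There exist $0<c_1<c_2<\infty$, depending only on $\kappa$, such that for
every $n\ge1$ and all distinct $z_1,\dots,z_n\in\Half$,
\[ c_1^n\prod_{k=1}^n q_k^{d-2}\,[S(z_k)\vee q_k]^{-\beta}
 \le\frac{G(z_1,\dots,z_n)}{G(z_1)\cdots G(z_n)}
 \le c_2^n\prod_{k=1}^n q_k^{d-2}\,[S(z_k)\vee q_k]^{-\beta}. \]
\end{theorem}

The case $n=2$, $|z_1|\le|z_2|$ is the main theorem of \cite{LR2}. We deduce
Theorem \ref{main} from an estimate for discs, whose centers may lie on
$\R$. As in \cite{RZ1}, let $P_y(s)=y^\beta s^h$ for $s\le y$ and
$P_y(s)=s^\alpha$ for $s\ge y$.

\begin{theorem}\label{discs}
There exist $0<c<C<\infty$, depending only on $\kappa$, such that for every
$n\ge1$, all distinct $z_1,\dots,z_n\in\overline\Half\setminus\{0\}$ and all
$r_1,\dots,r_n>0$,
\begin{equation}\label{upper}
 \Prob\{\Delta(z_k)\le r_k,\ 1\le k\le n\}\le
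 C^n\prod_{k=1}^n\frac{P_{y_k}(r_k\wedge l_k)}{P_{y_k}(l_k)} .
\end{equation}
If also $r_k\le|z_k-z_j|$ whenever $0\le j\le n$ and $j\ne k$, then
\begin{equation}\label{lower}
 \Prob\{\Delta(z_k)\le r_k,\ 1\le k\le n\}\ge
 c^n\prod_{k=1}^n\frac{P_{y_k}(r_k)}{P_{y_k}(l_k)} .
\end{equation}
\end{theorem}

An exponential gap between the two bounds is unavoidable. Take the $n=2^m+1$
points $i+k2^{-m}$, $0\le k\le2^m$. List them once from left to right, and
once by dyadic generation starting with $i,i+1$. The two values of the
product in Theorem \ref{main} differ by the factor $2^{h(n-2)}$, whereas $G$
is symmetric.

The closest earlier results are those of Rezaei and Zhan. With constants
depending on $n$, they proved the upper bound in \cite[Theorem 1.1]{RZ1} and
the lower bound in \cite{RZ2}; the comparison function is theirs. A recent
OpenAI preprint \cite[Section 3]{OA1} proves an upper bound for interior
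points by a product supermartingale, again for fixed $n$. The estimates of
sharp order in $n$ that we know of concern integrals over the points. Let
$\Theta(V)$ be the $d$-dimensional Minkowski content measure of $\gamma$ in
$V$. Using a tail estimate and a dense-visit construction from \cite{OA2},
Zhan \cite{Zhan} showed that
$\E\exp\{c\,[\Theta(V)/({\rm diam}\,V)^d]^{2/(2-d)}\}$ is bounded uniformly
over bounded sets $V$, and that the power $2/(2-d)$ is optimal. Our
pointwise bound allows the diameter to be replaced by the square root of the
area $|V|$.

\begin{corollary}\label{area}
There exists $c=c(\kappa)>0$ such that for every Borel set $V\subset\Half$
with $0<|V|<\infty$,
\[ \E\exp\Big\{c\,\big[\Theta(V)/|V|^{d/2}\big]^{2/(2-d)}\Big\}\le2 . \]
\end{corollary}

In \cite[Section 3]{LR2} it is asked how the directed Green's function
compares with a product over consecutive distances. We do not settle the
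directed question, but we obtain its undirected counterpart.

\begin{corollary}\label{tour}
For each compact $V\subset\Half$ there exists $C_V<\infty$ such that for all
$n\ge2$ and all distinct $z_1,\dots,z_n\in V$,
\[ C_V^{-n}\le
 \frac{G(z_1,\dots,z_n)}
 {\max_\pi\prod_{k=2}^{n}|z_{\pi(k)}-z_{\pi(k-1)}|^{d-2}}\le C_V^n, \]
where the maximum is over all permutations.
\end{corollary}

Apart from the Koebe and Beurling estimates, we use the following standard
facts \cite{Law1,Law2}. For $z\in H_t$ let
$\Upsilon_t(z)=\Im Z_t(z)/|g_t'(z)|$ and $S_t(z)=S(Z_t(z))$. Then
\begin{equation}\label{koebe}
 \frac{\Upsilon_t(z)}2\le\dist(z,\partial H_t)\le2\Upsilon_t(z),\qquad
 \partial_t\log\Upsilon_t(z)=-\frac{2a\,S_t(z)^2}{|Z_t(z)|^2}.
\end{equation}
The quantity $S_t(z)$ is comparable to the smaller of the harmonic measures,
from $z$, of the two boundary arcs of $H_t$ between $\gamma(t)$ and
$\infty$. The process $M_t(z)=\Upsilon_t(z)^{-h}S_t(z)^\alpha$, continued by
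$0$ from time $T_z$, is a martingale if it is stopped when $\Upsilon_t(z)$
reaches a given positive level. Finally, with $B(z,s)$ denoting an open disc,
\begin{equation}\label{shift}
 \gamma[0,t]\subset B(0,s)\quad\Longrightarrow\quad
 |Z_t(u)-u|\le5s\ \text{ for all }u\in H_t .
\end{equation}

Here is an outline of the proof.
\begin{itemize}
\item Crossing an annulus of radii $r<R$ should cost $(r/R)^h$ in the
interior and $(r/R)^\alpha$ if the center is real. Up to a factor $C^n$, the
product in \eqref{upper} is the cost of crossing $O(n)$ disjoint annuli.
\item For the upper bound we multiply one process for each annulus. The
difficulty is that there are of order $n^2$ covariation terms. We switch off
the noise of a factor unless a certain point of the hyperbolic geodesic from
$\gamma(t)$ to $\infty$ lies well inside the outer disc of its annulus. The
factors that are switched on at a given time then act on well separated
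scales, and their covariations form a geometric series. An area estimate
bounds the total cost of switching by a constant for each annulus.
\item For the lower bound we repeatedly steer the curve toward the point
whose image under $Z_t$ is nearest to $0$. One potential function shows that
$O(n)$ moves suffice. A second one, and a packing argument, bound the total
cost of the moves.
\end{itemize}
The reduction to annuli follows the idea of \cite{RZ1}. The regularized
factor $S^\alpha+\delta(1+S^p)$, with $\delta$ small away from both ends of
the annulus and the factor frozen afterwards, is taken from \cite{OA1}.
Steering along an L-shape is due to Lawler and Zhou \cite{LZ}, and going to
the nearest point first appears in \cite{RZ2}. The new ingredients are the
geodesic cutoff with its area estimate, and the accounting in the lower
bound.

\section{Proof of the theorem}

Constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only
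on $\kappa$ unless we say otherwise. We begin with the upper bound.

We need notation that covers interior and real centers together. Fix
$z\in\overline\Half\setminus\{0\}$, let $t<T_z$, and write $Z_t=Z_t(z)$. If
$z\in\Half$, put $Y_t=\Im Z_t$ and $\lambda=h$. If $z>0$, put
$\lambda=\alpha$ and, as is usual for boundary estimates (see \cite{Law3}),
\[ Y_t=g_t(z)-O_t,\qquad O_t=\inf\{g_t(x):x>0,\ T_x>t\}\ge U_t . \]
The case $z<0$ is symmetric. In all cases let
\[ \Upsilon_t=\frac{Y_t}{|g_t'(z)|},\qquad S_t=\frac{Y_t}{|Z_t|}\le1,\qquad
   d\mu=\frac{dt}{|Z_t|^2},\qquad p=\frac{\alpha\wedge1}2 . \]
The \emph{drift} of a semimartingale is the differential of its finite
variation part.

\begin{lemma}\label{ito}
The following hold before time $T_z$.
\begin{itemize}
\item[(a)] $\Upsilon_t$ is continuous and nonincreasing, and
$\Upsilon_t\le2\Delta_t(z)$. If $\Upsilon_t<\Upsilon_0/2$, then
$\Delta_t(z)\le4\Upsilon_t$.
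\item[(b)] $-d\log\Upsilon\le2aS\,d\mu$ while $S\le1/2$.
\item[(c)] $\Upsilon^{-\lambda}S^\alpha$ is a local martingale. The drift of
$S^p$ is at most $-c_0S^p\,d\mu$, where $c_0=c_0(\kappa)>0$. The coefficient
of $dU$ in $d\log S$ is $\Re(1/Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
The last assertion holds because $dZ=(a/Z)\,dt-dU$ and
$Y=\Upsilon|g'_t(z)|$ has finite variation.

Let $z\in\Half$. Then (a) and (b) follow from \eqref{koebe}. By It\^o's
formula, for $\nu>0$ the drift of $S^\nu$ is
\[ -\tfrac\nu2\,\big[(\alpha-\nu)(1-S^2)+S^2\big]\,S^\nu\,d\mu . \]
Since $2ah=\alpha/2$, this gives (c).

Let $z>0$. By reflection, $g_t$ maps a simply connected domain, decreasing
in $t$, onto $\mathbb C\setminus(-\infty,O_t]$. The boundary of this domain
is at distance $\Delta_t(z)$ from $z$, and its conformal radius at $z$ is
$4\Upsilon_t$. As $O_t$ is continuous, (a) follows. While $S<1$ we have
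$O>U$, so $O$ obeys the Loewner equation and
$-d\log\Upsilon=aS(1-S)^{-1}d\mu$. This gives (b). Finally,
$(S/\Upsilon)^\nu=(g_t'(z)/Z)^\nu$ has drift
$-\frac\nu2(\alpha-\nu)(S/\Upsilon)^\nu\,d\mu$. Since $\Upsilon$ is
nonincreasing, (c) follows.
\end{proof}

The cutoff will be evaluated at the point
\[ \zeta_t=f_t(i|Z_t|), \]
which lies on the geodesic of $H_t$ from $\gamma(t)$ to $\infty$.

\begin{lemma}\label{lip}
The function $w\mapsto\log(|f_t(w)-z|+2\Upsilon_t)$ is $2$-Lipschitz on
$\Half$ for the metric $|dw|/\Im w$. Moreover,
$|\zeta_t-z|+2\Upsilon_t\le C\,\Upsilon_tS_t^{-2}$.
\end{lemma}

\begin{proof}
We have $\dist(z,\partial H_t)\le2\Upsilon_t$, trivially so if $z$ is real.
Hence \eqref{koebe}, applied at $f_t(w)$, gives
\begin{equation}\label{deriv}
 (\Im w)\,|f_t'(w)|\le2\,\big(|f_t(w)-z|+2\Upsilon_t\big),
\end{equation}
which proves the first claim. At $w=Z_t+iY_t/2$ we have
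$|f_t(w)-z|\le2\Upsilon_t$, by the growth theorem in $B(Z_t,Y_t)$. The
hyperbolic distance from this point to $i|Z_t|$ is at most $\log(1/S_t)+C$.
The second claim follows.
\end{proof}

The next lemma will pay for the cutoff. It holds path by path.

\begin{lemma}\label{budget}
Let $0<\rho<\Upsilon_0$, and suppose that $\Upsilon_\sigma=\rho$ at some
time $\sigma<T_z$. For $\sigma\le t<T_z$ put
\[ v_t=\log\frac\rho{\Upsilon_t},\qquad
 \eta_t=\frac{|Z_t|\,|f_t'(i|Z_t|)|}{\rho}\,
 1\{\rho\le|\zeta_t-z|\le2\rho\}. \]
Then $\eta_t\le8$, and
\[ \int_\sigma^{T_z}\eta^3\,d\mu\le C,\qquad
   \int_\sigma^{T_z}1\{|\zeta-z|>\rho\}\,dv\le C . \]
\end{lemma}

\begin{proof}
The bound on $\eta$ follows from \eqref{deriv}. For
$u\in H_\sigma\cap B(z,20\rho)$, \eqref{koebe} gives
\[ \int_\sigma^{T_u}\frac{2a\,\Upsilon_t(u)\,S_t(u)^2}{|Z_t(u)|^2}\,dt
   \le\Upsilon_\sigma(u)\le C\rho . \]
Integrate over $u$ with respect to area and substitute $u=f_t(w)$. This
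yields
\begin{equation}\label{areabound}
 \int_\sigma^{T_z}I_t\,dt\le C\rho^3,\qquad
 I_t:=\int_{\{w\in\Half:\,|f_t(w)-z|<20\rho\}}
 |f_t'(w)|^3\,\frac{(\Im w)^3}{|w|^4}\,dA(w).
\end{equation}
Suppose $|f_t(w_0)-z|\le2\rho$. By \eqref{deriv} and the growth and
distortion theorems, $B(w_0,\frac12\Im w_0)$ lies in the region of
integration, and $|f_t'|\asymp|f_t'(w_0)|$ on this disc. Taking $w_0=i|Z_t|$
when $\eta_t\ne0$ gives $I_t\,dt\ge c\rho^3\eta^3\,d\mu$. This bounds the
first integral.

For the second integral, consider a time with $|\zeta_t-z|>\rho$. Suppose
first that $z\in\Half$ and, by symmetry, that
$\vartheta_0=\arg Z_t\le\pi/2$. Follow the arc
$w_\vartheta=|Z_t|e^{i\vartheta}$ from $\vartheta_0$ to the first angle
$\vartheta_1<\pi/2$ at which $|f_t(w_\vartheta)-z|=\rho$. In $I_t$ keep only
the radial segments of length $\Im w_\vartheta$ centered at these points
$w_\vartheta$. We get
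\[ I_t\ge c\,|Z_t|\int_{\vartheta_0}^{\vartheta_1}
   |f_t'(w_\vartheta)|^3\,\vartheta^4\,d\vartheta . \]
On the other hand, H\"older's inequality gives
\[ \rho^3\le\Big(|Z_t|\int_{\vartheta_0}^{\vartheta_1}
   |f_t'(w_\vartheta)|\,d\vartheta\Big)^3
 \le\frac{|Z_t|^3}{\vartheta_0^2}\int_{\vartheta_0}^{\vartheta_1}
   |f_t'(w_\vartheta)|^3\,\vartheta^4\,d\vartheta . \]
Thus $I_t\,dt\ge c\rho^3S^2\,d\mu\ge c\rho^3\,dv$, and \eqref{areabound}
applies.

Now suppose $z>0$. Let $x=z+\rho/4$ and $X_t=Z_t(x)$. The harmonic measure
of $[z,x]$ from $\zeta_t$ in $\Half$, and hence in $H_t$, is at most
$\pi^{-1}\arcsin\frac14$. The harmonic measure of $[Z_t,2Z_t]$ from $iZ_t$
in $\Half$ is $\pi^{-1}\arctan\frac13$, which is larger. Therefore
$X_t<2Z_t$ at the times under consideration. The positive function
$\omega_t=(x-z)g_t'(z)/(X_t-Z_t)$ starts at $1$ and satisfies, at all times,
\[ -d\omega=\frac{a\,(x-z)\,g_t'(z)}{Z_t^2\,X_t}\,dt . \]
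When $t\ge\sigma$ and $X_t<2Z_t$, the right side is at least
$\frac a8S\,d\mu$. By Lemma \ref{ito}(b), the times with $S\le1/2$
contribute at most $16$ to the second integral. If $S>1/2$ and
$|\zeta-z|>\rho$, then Lemma \ref{lip} gives $v\le C$. So the remaining
times contribute at most $C$.
\end{proof}

Call an annulus $\{u:r<|u-z|<R\}$, with $0<r<R$, \emph{admissible} if either
$R\le\Im z$, or $z\in\R$ and $R\le|z|$. Its exponent is $\lambda=h$ in the
first case and $\lambda=\alpha$ in the second.

\begin{proposition}\label{annuli}
There exists $C<\infty$ such that for any $m$ disjoint admissible annuli,
with centers $z_j$, radii $r_j<R_j$ and exponents $\lambda_j$,
\[ \Prob\{\Delta(z_j)\le r_j,\ 1\le j\le m\}\le
   C^m\prod_{j=1}^m(r_j/R_j)^{\lambda_j}. \]
\end{proposition}

\begin{proof}
Let $\epsilon\in(0,1/100)$. It will be chosen below, and until then no
constant depends on it. We omit the index $j$ when discussing one annulus.
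Put $\rho=\epsilon R$ and $L=\log(\rho/4r)$, and define $v,\eta$ as in Lemma
\ref{budget}. Annuli with $L\le0$ can be dropped at the cost of a constant
factor each. Call an annulus \emph{active} while $t<T_z$ and $0\le v_t<L$,
and \emph{finished} once $v$ has reached $L$.

The curve gets no closer to $z$ after time $T_z$. So by Lemma \ref{ito}(a),
on the event in the proposition every annulus is finished before its center
is swallowed. Also, \emph{annuli that are active at the same time have
disjoint outer discs}. Otherwise the outer disc of one lies in the closed
hole of the other. The curve has entered that disc, so the larger annulus
has $\Upsilon\le2r$ and is not active.

\medskip\noindent\emph{The factors.}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on
$[2,\infty)$. For an active annulus define
\[ \phi=\chi(|\zeta-z|/\rho),\qquad \delta=e^{-pv/2}+e^{-p(L-v)/2},\qquad
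   W=S^\alpha+\delta S^p, \]
\[ N=e^{\lambda v}\,(\phi^3W+\delta). \]
Set $N=5$ before the annulus becomes active and $N=e^{\lambda L}$ after it
is finished. Both jumps of $N$ are downward. Since $\alpha\ge2p$ and $p\le1$,
\begin{equation}\label{W}
 W\,\min\{1,e^{-v/2}/S\}\le S^{\alpha-p}e^{-pv/2}+\delta S^p\le2\delta S^p .
\end{equation}
If $\eta\neq0$, then $e^{-v/2}/S\ge c$ by Lemma \ref{lip}. Hence
\begin{equation}\label{W2}
 W\le C\delta S^p\quad\text{whenever }\eta\ne0 .
\end{equation}

Write $\zeta_t=g_t^{-1}(U_t+i|Z_t|)$. We have
$\partial_tg_t^{-1}(u)=-a\,(g_t^{-1})'(u)/(u-U_t)$ and
$|f_t''(w)|\le C|f_t'(w)|/\Im w$. It\^o's formula therefore gives
\[ d\zeta=f_t'(i|Z|)\,\big[O(1)\,dU+O(1)\,|Z|^{-1}dt\big]. \]
Since $\eta\le8$, it follows that
\[ d\phi=O(\eta)\,|Z|^{-1}dU+O(\eta)\,d\mu . \]
Write $dN=Nb\,dU+dD$, where $dD$ is the drift. By Lemma \ref{ito}(c) and the
inequality $|d\delta/dv|\le\delta$,
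\[ dD\le e^{\lambda v}\big[-c_0\delta\phi^3S^p\,d\mu
   +C(\phi^2\eta+\phi\eta^2)W\,d\mu+C\delta\,dv\big]. \]
Applying \eqref{W2} and Young's inequality to the middle term, we obtain
\begin{equation}\label{drift}
 dD\le e^{\lambda v}\delta\,\big[-\tfrac12c_0\phi^3S^p\,d\mu
   +C\eta^3\,d\mu+C\,dv\big].
\end{equation}
For the noise coefficient we have, using \eqref{W2} in the second step,
\begin{equation}\label{noise}
 N\,|b|\,|Z|\le Ce^{\lambda v}(\phi^3+\phi^2\eta)W\le CN .
\end{equation}

\medskip\noindent\emph{The covariations.}
Fix a time and consider the active annuli with $\phi>0$. All others have
$b=0$. For each of these annuli put
\[ \ell=\frac12\log\frac{R}{|\zeta-z|+2\Upsilon}. \]
We have $|\zeta-z|+2\Upsilon\le4\rho$. Together with Lemma \ref{lip}, this
gives
\begin{equation}\label{ell}
 \ell\ge1,\qquad e^{-\ell}\le C\sqrt\epsilon\,\min\{1,e^{-v/2}/S\}.
\end{equation}
The same lemma shows that $f_t(iy)\in B(z,R)$ whenever
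$|\log(y/|Z|)|<\ell$. The outer discs are disjoint, and so the intervals
$(\log|Z_j|-\ell_j,\log|Z_j|+\ell_j)$ are disjoint, where $Z_j=Z_t(z_j)$.
By \eqref{noise} and a geometric series, for each of these annuli $i$,
\[ \sum_{j:\,|Z_j|>|Z_i|}|b_j|\le\frac{Ce^{-\ell_i}}{|Z_i|}. \]
Multiply by $|b_i|$ and use \eqref{noise}, \eqref{ell}, \eqref{W} and
$\phi^2\eta\le\phi^3+\eta^3$. The result is
\begin{equation}\label{cross}
 \sum_{i<j}|b_ib_j|\,dt\le\sum_{i\text{ active}}\frac{dE_i}{N_i},\qquad
 dE:=C\sqrt\epsilon\,e^{\lambda v}\delta\,(\phi^3S^p+\eta^3)\,d\mu .
\end{equation}

\medskip\noindent\emph{The supermartingale.}
Choose $\epsilon$ so that $C\sqrt\epsilon\le c_0/4$ in \eqref{cross}. By
\eqref{drift},
\[ \frac{dD+dE}N\le\frac{\delta}{\phi^3W+\delta}\,
 \big[-\tfrac14c_0\phi^3S^p\,d\mu+C\eta^3\,d\mu+C\,dv\big]. \]
Consider the $dv$ term at times when $\phi=1$. If $S$ is below a small
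constant $s_0$, the negative term absorbs it, by Lemma \ref{ito}(b) and
$p\le1/2$. If $S\ge s_0$, the prefactor is at most $s_0^{-\alpha}\delta$.
At times when $\phi<1$ we have $|\zeta-z|>\rho$. Consequently
\[ \frac{dD+dE}N\le d\Gamma:=
 C\,\big[\eta^3\,d\mu+\delta\,dv+1\{|\zeta-z|>\rho\}\,dv\big]. \]
Let $\Gamma$ start at $0$ and grow only while the annulus is active. Since
$\int_0^L\delta\,dv\le4/p$, Lemma \ref{budget} shows that $\Gamma\le C$ at
all times.

By the product rule and \eqref{cross}, $\prod_jN_je^{-\Gamma_j}$ is a
positive local supermartingale until the center of an unfinished annulus is
swallowed. It starts at $5^m$. If all annuli are finished before that time,
it reaches a value of at least $e^{-Cm}\prod_je^{\lambda_jL_j}$. The maximal
inequality for positive supermartingales completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Let $\lambda_y(s)=h$ for $s<y$ and $\lambda_y(s)=\alpha$ for $s\ge y$. Then
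\begin{equation}\label{logP}
 \log\frac{P_y(l)}{P_y(r)}=\int_r^l\lambda_y(s)\,\frac{ds}s .
\end{equation}
Let $\mathcal Z$ consist of $z_1,\dots,z_n$ and their complex conjugates.
Consider the pairs $(k,s)$ with $s\in2^{\mathbb Z}$ and $r_k\le s\le l_k/6$.
Call such a pair \emph{bad} if some $w\in\mathcal Z$ satisfies
$s/2\le|w-z_k|\le2s$, and \emph{good} otherwise.

We claim that there are at most $8n$ bad pairs. Let $\mathcal N(s)$ be the
largest size of a subset of $\mathcal Z$ with mutual distances at least $s$.
Fix $s$ and a set realizing $\mathcal N(4s)$. For a bad pair $(k,s)$ with
witness $w$, at least one of $z_k,w$ has distance at least $s/4$ from this
set. Add that point to the set. The points added for different $k$ are at
least $2s$ apart, because $l_k\ge6s$ for each such $k$. So there are at most
$\mathcal N(s/4)-\mathcal N(4s)$ bad pairs at scale $s$. Summing over $s$
proves the claim.

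For each $k$, divide the good scales into maximal runs
$s_1,2s_1,\dots,s_2$. There are at most $9n$ runs in all. For a run, no
point of $\mathcal Z$ has distance from $z_k$ in $[s_1/2,2s_2]$. The annuli
$\{s_1<|u-z_k|<s_2\}$ of the different runs are disjoint. For equal $k$ this
is clear. If a point $u$ lay in annuli belonging to $k<k'$, then
$|u-z_{k'}|<l_{k'}/6\le|z_k-z_{k'}|/6$. Hence $|z_k-z_{k'}|$ would be within
a factor $2$ of $|u-z_k|$, which the run of $k$ excludes.

Since $\bar z_k\in\mathcal Z$, each run has $y_k>s_2$ or $y_k<s_1/4$. Take
$z=z_k$ in the first case and $z=\Re z_k$ in the second. If $s_2>4s_1$,
assign to the run the annulus $\{2s_1<|u-z|<s_2/2\}$. It is admissible, it
lies in the annulus considered above, and its closed hole contains
$\overline{B(z_k,r_k)}$. Its exponent equals $\lambda_{y_k}(s)$ for
$s\in[2s_1,s_2/2]$. These intervals cover the intervals
$[r_k\wedge l_k,l_k]$ except for a total logarithmic length $O(n)$.
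Proposition \ref{annuli} and \eqref{logP} now give \eqref{upper}.
\end{proof}

We turn to the lower bound. The curve will be steered by two kinds of moves,
described in the next two lemmas. Both are variants of estimates in
\cite{LZ,RZ2}, and we prove them in the form that we need.

\begin{lemma}\label{approach}
There exist $K\ge2$ and $c>0$ with the following property. Let $w\in\Half$,
$|w|=1$, $y=\Im w$, $0<\rho\le1/2$, and
$\sigma=\inf\{t:\Delta_t(w)\le\rho\}$. With probability at least
$c\,P_y(\rho)$,
\begin{equation}\label{appevent}
 \sigma<T_w,\qquad\gamma[0,\sigma]\subset B(0,K),\qquad
 |Z_\sigma(w)|\le K\rho\,|g_\sigma'(w)| .
\end{equation}
\end{lemma}

\begin{proof}
For $t<T_w$ write $\Delta_t=\Delta_t(w)\le1$ and
$\xi_t=\Delta_t|g_t'(w)|/|Z_t(w)|$. The map $Z_t$ extends by reflection to a
univalent function without zeros on $B(w,\Delta_t)$, so $\xi_t\le4$. Since
$\Upsilon_t(w)\asymp y\wedge\Delta_t$,
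\begin{equation}\label{M}
 S_t(w)\asymp\frac{y\wedge\Delta_t}{\Delta_t}\,\xi_t,\qquad
 M_t(w)\asymp\frac{y^\beta\,\xi_t^\alpha}{P_y(\Delta_t)} .
\end{equation}
Let $\tau$ be the first time that $|\gamma|=K$. Optional stopping gives
$\E[M_{\sigma\wedge\tau}(w)]=y^\beta$. Also
$\Prob\{\Delta(w)\le s\}\le CP_y(s)$ for $s\le1$, by \eqref{upper} with
$n=1$.

Suppose $\tau<T_w$. A path from $\gamma(\tau)$ to $\infty$ outside $B(0,K)$
separates the two boundary arcs of $H_\tau$. So $S_\tau(w)$ is at most a
constant times the probability that Brownian motion from $w$ reaches
$\partial B(0,K)$ inside $H_\tau$. Use the gambler's ruin estimate up to
distance $\Delta_\tau$ from $w$, and the Beurling estimate beyond it. This
gives $\xi_\tau\le C(\Delta_\tau/K)^{1/2}$. Summing \eqref{M} over the
dyadic ranges of $\Delta_\tau$, we get
\[ \E[M_\tau(w);\ \tau\le\sigma]\le CK^{-\alpha/2}y^\beta . \]
By \eqref{M} we also have
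$\E[M_\sigma(w);\,\sigma<T_w,\ \xi_\sigma<1/K]\le CK^{-\alpha}y^\beta$.
Thus for large $K$ the event \eqref{appevent} contributes at least
$y^\beta/2$ to $\E[M_{\sigma\wedge\tau}(w)]$. On that event
$M_\sigma(w)\le Cy^\beta/P_y(\rho)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{split}
For each $0<\epsilon<1/2$ there exists $c_\epsilon>0$ with the following
property. If $w\in\Half$ and $|w|=1$, there is a deterministic time $\sigma$
such that, with probability at least $c_\epsilon$,
\[ \gamma[0,\sigma]\subset B(0,1-\epsilon/2),\qquad
   |Z_\sigma(w)|\le3\sqrt\epsilon, \]
and $|Z_\sigma(u)|\ge|u-w|-2\epsilon$ for all $u\in\Half$ with $|u|\ge1$.
\end{lemma}

\begin{proof}
Let $w'=(1-\epsilon)w$. Consider the driving function that jumps to $\Re w'$
at time $0$ and stays there for time $(\Im w')^2/2a$. It grows the vertical
segment ending at $w'$. For $u\in\overline\Half$ with $|u|\ge1-\epsilon/2$,
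it has $|Z_t(u)|\ge\epsilon/2$ throughout, and
$|Z_t(u)|^2=|u-w'|\,|u-\overline{w'}|$ at the end.

Replace the jump by a linear piece of duration $\epsilon'$, and let $\sigma$
be the total duration. By the Cameron-Martin formula, $U$ stays within
$\epsilon'$ of this function on $[0,\sigma]$ with probability bounded below
uniformly in $w$. Take $\epsilon'$ small, depending only on $\epsilon$ and
$\kappa$. On this event Gronwall's inequality shows that none of the points
$u$ above is swallowed, and that $|Z_\sigma(u)|$ is within $\epsilon$ of
$(|u-w'|\,|u-\overline{w'}|)^{1/2}$. The three assertions follow.
\end{proof}

The part of the cost that comes from the boundary will be measured by the
following functional of a finite set $A\subset\Half$:
\[ \Psi(A)=\frac12\int_\R\Big(\max_{u\in A}\frac1{|x-u|}-\frac1{|x|}
   \Big)_+dx,\qquad\Psi(\emptyset)=0 . \]
It is nonnegative, invariant under scaling, increasing in $A$, and
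subadditive.

\begin{lemma}\label{psi}
The functional $\Psi$ has the following properties.
\begin{itemize}
\item[(a)] $\Psi(\{z_1,\dots,z_n\})\le\sum_k\log^+(l_k/y_k)+Cn$.
\item[(b)] If $\gamma[0,t]\subset B(0,s)$ and $|u|\ge(1+\epsilon)s$ for all
$u\in A$, then $\Psi(Z_t(A))\le\Psi(A)+C_\epsilon$, where $C_\epsilon$
depends only on $\epsilon>0$.
\item[(c)] Suppose \eqref{appevent} holds and
$w\in A\subset\overline{B(w,\rho/4)}$. Put $F=Z_\sigma$ and
$m=\rho|F'(w)|$. Then
\begin{equation}\label{cluster}
 |F(u)|\asymp m,\qquad|F(u)-F(w)|\asymp m\,|u-w|/\rho\qquad(u\in A),
\end{equation}
and $\Psi(F(A))\le\Psi(A)+\log(\rho\vee y)+C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each $k\ge1$ choose a \emph{parent} $k^-<k$ with
$|z_k-z_{k^-}|=l_k$. The integrand is at most
$\sum_k(|x-z_k|^{-1}-|x-z_{k^-}|^{-1})_+$. The integral of the $k$th term
over $|x-\Re z_k|\le2l_k$ is at most $2\log^+(l_k/y_k)+C$. Elsewhere that
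term is at most $Cl_k|x-\Re z_k|^{-2}$.

(b) We may take $s=1$. By reflection, $F=Z_t$ is univalent and has no zeros
on $\{|u|>1\}$, and $F(u)=u+O(1)$ at infinity. Such maps form a compact
family. The functions $\log[(F(x)-F(u))/(x-u)]$ and $\log[F(x)/x]$ are
analytic in $1/x$ and $1/u$, including at $0$. Put $s'=1+\epsilon/2$.
Differentiating in $x$, we get for $|x|,|u|\ge s'$
\[ \Big|\frac{F'(x)}{F(x)-F(u)}-\frac1{x-u}\Big|
  +\Big|\frac{F'(x)}{F(x)}-\frac1x\Big|\le\frac{C_\epsilon}{|x|^2}. \]
After the substitution $x\mapsto F(x)$, this shows that the complement of
$[F(-s'),F(s')]$ contributes at most $\Psi(A)+C_\epsilon$ to $\Psi(F(A))$.
The interval itself has length at most $C_\epsilon$ and misses
$F(B(u,\epsilon/2))$ for $u\in A$. By the Koebe theorem its distance from
$F(A)$ is at least $1/C_\epsilon$, so its contribution is bounded too.

(c) By reflection, $F$ is univalent and has no zeros on $B(w,\rho)$. The
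Koebe estimates and \eqref{appevent} give \eqref{cluster}. It follows that
the set of $x$ at distance at least $cm$ from $F(A)$ contributes at most $C$
to $\Psi(F(A))$.

If $y\ge\rho/3$, then $\Im u\ge\rho/12$ on $A$. So $\Im F(u)\ge cm$ on $A$,
and $\Psi(F(A))\le C$. Direct integration gives
$\Psi(A)\ge\Psi(\{w\})\ge\log(1/y)-C$, which settles this case.

If $y<\rho/3$, let $I=[\Re w-\rho/2,\Re w+\rho/2]\subset B(w,2\rho/3)$. For
$u\in A$, the set $F(B(u,\rho/4))$ meets $\R$ only in $F(I)$. Hence
$\R\setminus F(I)$ is at distance at least $cm$ from $F(A)$. For $x\in I$
and $u\in A$, compactness of the normalized univalent functions gives
\[ \Big|\frac{F'(x)}{F(x)-F(u)}-\frac1{x-u}\Big|\le\frac C\rho . \]
Therefore $\Psi(F(A))\le Q+C$, where
$Q=\frac12\int_I\max_{u\in A}|x-u|^{-1}dx$. In $\Psi(A)$ keep only the
range $|x-\Re w|\le1/2$, on which $1/|x|\le3$, and outside $I$ use only
$u=w$. This gives $\Psi(A)\ge Q+\log(1/\rho)-C$.
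\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Replace $z_k$ by $z_k+ir_k/4$ and then $r_k$ by $r_k/20$. The distances
among $z_0,\dots,z_n$ change by a factor of at most $2$. By \eqref{logP},
each factor in \eqref{lower} changes by a bounded factor. It therefore
suffices to assume in addition that $4r_k<y_k$, and to prove
\begin{equation}\label{goal}
 \Prob\{\Delta(z_k)\le4r_k,\ 1\le k\le n\}\ge c^n\prod_{k=1}^n
 \Big(\frac{y_k}{l_k\vee y_k}\Big)^{\alpha}
 \Big(\frac{r_k}{l_k\wedge y_k}\Big)^{h}.
\end{equation}
The product here equals the one in \eqref{lower}.

\medskip\noindent\emph{The strategy.}
We use constants $\theta\le1/(200K)$, $J\ge1$ and $\epsilon$. They are
chosen in this order and depend only on $\kappa$. The last is defined by
$3\sqrt\epsilon=e^{-J}\theta/2$.

We keep a list of indices, initially $1,\dots,n$. After each move we delete
every $k$ with $\Upsilon_t(z_k)\le2r_k$. For such $k$, \eqref{koebe} gives
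$\Delta(z_k)\le4r_k$. We stop when the list is empty or a move fails.

Suppose a move begins at the stopping time $t$. Rescale the points
$Z_t(z_k)$, for $k$ in the list, so that the smallest modulus is $1$, and
call them $w_k$. Let $k_*$ be the least index with $|w_{k_*}|=1$. Put
$w=w_{k_*}$ and $y=\Im w$, and call $z_{k_*}$ the \emph{target}. In these
coordinates the future of the curve is a new $SLE_\kappa$, and we ask it to
make one of the following moves.
\begin{itemize}
\item If $\theta\le|w_k-w|\le1/\theta$ for some $k$, make a \emph{split}.
This means that the event of Lemma \ref{split} occurs.
\item Otherwise let $A=\{w_k:|w_k-w|<\theta\}$, and let $A'$ be the set of
the remaining $w_k$, all of which have modulus at least $100K$. Make an
\emph{approach}. This means that \eqref{appevent} occurs with
\[ \rho=\rho_*\vee4\max_{u\in A}|u-w|,\qquad
   \rho_*=\frac{y\,r_{k_*}}{\Upsilon_t(z_{k_*})}<\frac y2 . \]
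\end{itemize}
A successful move swallows no listed point. We write $F$ for its map
$Z_\sigma$. By \eqref{shift}, $|F(w_k)-w_k|\le5K$. For an approach with
$\rho\le y$, let $\Upsilon^+$ and $\Upsilon^-$ be the values of
$\Upsilon_t(z_{k_*})$ before and after the move. By conformal covariance and
\eqref{koebe},
\begin{equation}\label{ups}
 \frac{\rho}{2y}\le\frac{\Upsilon^-}{\Upsilon^+}\le\frac{2\rho}y .
\end{equation}
The next three steps are deterministic statements about any finite sequence
of successful moves.

\medskip\noindent\emph{The number of moves.}
If an approach has $\rho=\rho_*$, then $k_*$ is deleted afterwards, by
\eqref{ups}. Suppose instead that $\rho>\rho_*$ and nothing is deleted. The
new point of smallest modulus then belongs to $F(A)$. By \eqref{cluster},
the diameter of $F(A)$ is comparable to that modulus, with constants
independent of $\theta$. Fix $\theta$ so small that the next move must then
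be a split. If $n_s$ and $n_a$ count the splits and the approaches, we
conclude that
\begin{equation}\label{count}
 n_a\le n_s+n+1 .
\end{equation}

Let $\Xi$ be the Lebesgue measure of the union, over the listed $k$, of the
intervals
\[ \big[\log|w_k|,\ \log|w_k|+J\big]. \]
It is unchanged by rescaling and lies in $[0,nJ]$. A deletion lowers it by
at most $J$. We claim that an approach lowers $\Xi$ by at most $C_1$ and
that a split raises it by at least $J-C_1$, where \emph{$C_1$ does not
depend on $J$}.

Consider first the part of the union in $[J,\infty)$. Points with
$|w_k|<10K$ contribute at most $\log(10K)$ to it. From the intervals of the
other points choose a subfamily that has the same union and covers no point
more than twice. Since $J\ge1$, a unit interval contains at most two of the
chosen left endpoints. Replacing $w_k$ by $F(w_k)$ shifts the $k$th interval
by at most $10K/|w_k|$, and these shifts have a bounded sum over the
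subfamily. So this part of the union loses a bounded amount of measure.

Before the move, the part in $(-\infty,J]$ has measure exactly $J$. After
either move, the interval of $F(w)$ alone gives it measure at least
$J-\log(6K)$. In a split, take $k$ with $\theta\le|w_k-w|\le1/\theta$. Then
\[ e^J\,|F(w)|\le\theta/2\le|F(w_k)|\le1/\theta+6K . \]
So the intervals of $F(w)$ and $F(w_k)$ do not overlap, and together they
give measure at least $2J-\log(1/\theta+6K)$. This proves the claim.

Thus $n_s(J-C_1)-n_aC_1-nJ\le nJ$. Take $J=2C_1+1$ and use \eqref{count}.
We find that the total number of moves is at most $Cn$. In particular, if no
move fails, the list becomes empty.

\medskip\noindent\emph{The boundary cost.}
Let us follow the value of $\Psi$ on the set of listed points $w_k$.
Deletions do not increase it. By Lemma \ref{psi}(b), a split increases it by
at most $C$. Before an approach we have
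$\Psi(A\cup A')\ge\Psi(A)+\Psi(A')-C$, because the integrand for $A'$
vanishes on $[-4,4]$ and the integrand for $A$ is $O(x^{-2})$ elsewhere.
Subadditivity and Lemma \ref{psi}(b),(c) now give
\[ \Psi(F(A\cup A'))\le\Psi(A\cup A')+\log(\rho\vee y)+C . \]
Since $\Psi\ge0$ and there are $O(n)$ moves, Lemma \ref{psi}(a) yields
\begin{equation}\label{bcost}
 \sum_{\rm approaches}\log\frac1{\rho\vee y}
 \le\sum_{k=1}^n\log\frac{l_k\vee y_k}{y_k}+Cn .
\end{equation}

\medskip\noindent\emph{The interior cost.}
Say that an approach with $\rho\le y$ \emph{uses} the scale $s$ if
$2\Upsilon^-<s<\Upsilon^+/6$. Let $n(s)$ be the number of approaches that
use $s$. By \eqref{ups},
\[ \sum_{\rm approaches}\log^+\frac y\rho
   \le\int_0^\infty n(s)\,\frac{ds}s+Cn . \]
If a move uses $s$, the distance from its target to $\partial H_t$ is more
than $3s$ before the move and less than $s$ after it. Since $H_t$ decreases,
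the discs $B(z_{k_*},s)$ of the different moves using $s$ are disjoint.

Every $z_j$ in one of these discs satisfies $r_j<s<y_j$. Indeed,
$y_{k_*}>3s$; next, $r_{k_*}\le2\Upsilon^-<s$ by \eqref{ups} and
$\rho\ge\rho_*$; and $r_j\le|z_j-z_{k_*}|$ for $j\ne k_*$. The chain of
parents from $z_{k_*}$ ends at $0$, so it leaves the disc. Hence the sum of
$\min\{1,l_j/s\}$ over the $z_j$ in the disc is at least $1$. It follows that
\[ n(s)\le\sum_{j=1}^n1\{r_j<s<y_j\}\,\min\{1,l_j/s\}. \]
Integrating, we obtain
\begin{equation}\label{icost}
 \sum_{\rm approaches}\log^+\frac y\rho
 \le\sum_{k=1}^n\log\frac{l_k\wedge y_k}{r_k}+Cn .
\end{equation}

\medskip\noindent\emph{Conclusion.}
Given the past, the $i$th move succeeds with probability at least $p_i$.
Here $p_i=c_\epsilon$ for a split, and
\[ p_i=c\,P_y(\rho)=c\,(\rho\vee y)^\alpha\,\min\{1,\rho/y\}^h \]
for an approach. Thus the product of
$p_i^{-1}1\{\text{move $i$ succeeds}\}$ over the moves attempted so far is a
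submartingale. It starts at $1$ and is constant after $Cn$ steps. If all
moves succeed, then \eqref{bcost} and \eqref{icost} show that $\prod_ip_i$
is at least the right side of \eqref{goal}, for a suitable $c$. Taking the
expectation of the final value, we see that all moves succeed with at least
that probability. This proves \eqref{goal} and completes the proof of
Theorem \ref{discs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For small $r_k$,
\[ r_k^{d-2}\,\frac{P_{y_k}(r_k)}{P_{y_k}(l_k)}
 =l_k^{d-2}\Big(\frac{y_k}{y_k\vee l_k}\Big)^\beta
 =G(z_k)\,q_k^{d-2}\,[S(z_k)\vee q_k]^{-\beta}. \]
Insert Theorem \ref{discs} in \eqref{def}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{area}]
By outer regularity of area we may take $V$ open. By
\cite[Theorem 3.1]{LR1}, almost surely
$r^{-h}|\{z\in Q:\Delta(z)\le r\}|\to\Theta(Q)$ as $r\downarrow0$, for every
dyadic square $Q$ with closure in $\Half$. Since $V$ is a countable disjoint
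union of such squares,
$\Theta(V)\le\liminf r^{-h}|\{z\in V:\Delta(z)\le r\}|$. By \eqref{logP},
$P_y(r\wedge l)/P_y(l)\le(r/l)^h$. Fatou's lemma and \eqref{upper} therefore
give
\[ \E[\Theta(V)^n]\le C^n\int_{V^n}\prod_{k=1}^nl_k^{-h}\,
   dA(z_1)\cdots dA(z_n). \]
For fixed $z_1,\dots,z_{k-1}$ and any $s>0$, we have
$\int_Vl_k^{-h}\,dA(z_k)\le|V|s^{-h}+Cks^d$. Take $s=(|V|/k)^{1/2}$ and
integrate successively over $z_n,\dots,z_1$. We get
\[ \E[\Theta(V)^n]\le C^n\,(n!)^{h/2}\,|V|^{nd/2}. \]
So the $L^\nu$ norm of $\Theta(V)/|V|^{d/2}$ is at most $C\nu^{h/2}$ for all
$\nu\ge1$. Expanding the exponential finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tour}]
Put $l_k'=\min_{1\le j<k}|z_k-z_j|$. For any labelling of points in $V$,
Theorem \ref{main} shows that $G$ is within a factor $C_V^n$ of
$\prod_{k\ge2}(l_k')^{d-2}$. Since $l_k'\le|z_k-z_{k-1}|$, the lower bound
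follows.

For the upper bound, label the points backwards so that each $z_k$ belongs
to a closest pair of $\{z_1,\dots,z_k\}$. Build an ordering by inserting
$z_2,z_3,\dots$ in turn, each directly after its partner in that pair. The
$k$th insertion creates a step of length $l_k'$. It also lengthens at most
one existing step, by at most $l_k'$, and so at most doubles it. The final
product of step lengths is therefore at most $2^n\prod_{k\ge2}l_k'$.
\end{proof}

\section{Open problems}

Let $\hat G$ be the directed Green's function, for which the points must be
visited in the listed order. Theorem \ref{main} gives
$\hat G\le G\le C^n\prod_kl_k^{d-2}$. This is the bound asked for in
\cite{LR2} when $l_k\asymp|z_k-z_{k-1}|$ for all $k$. It is weaker when the
order forces the curve to leave a cluster of points and return. The
following questions remain.
\begin{itemize}
\item Is $\hat G(z_1,\dots,z_n)\le C^n\prod_k|z_k-z_{k-1}|^{d-2}$ for every
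order? This appears to need a version of Proposition \ref{annuli} that
charges an annulus for each inward crossing.
\item Let $z_1,\dots,z_n$ be the points of $n^{-1/2}\mathbb Z^2$ in the
square $[0,1)\times[1,2)$, where $n$ is a perfect square. Theorem \ref{main}
shows that $n^{-(2-d)/2}\,G(z_1,\dots,z_n)^{1/n}$ stays between two positive
constants. Does it converge?
\end{itemize}

\end{document}
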